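\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\sk}{\mathcal{SK}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1.} \emph{#2}\par\smallskip}

\title{Hyperbolic knots bound at most four Seifert Klein bottles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K30}
\keywords{Seifert Klein bottle, hyperbolic knot, boundary slope, Montesinos link}

\begin{document}

\begin{abstract}
Valdez-S\'anchez showed that a hyperbolic knot in $S^3$ bounds at most six Seifert Klein bottles of a given boundary slope, up to isotopy. We find the exact range: counting all slopes together, the number is $0$, $1$, $2$ or $4$. Infinitely many knots bound four, even up to homeomorphisms of $S^3$, and all knots bounding four come from a single construction. For central families the bound drops from three to two, which is also sharp.
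\end{abstract}

\maketitle

\section{Introduction}

The spanning surfaces of Euler characteristic $-1$ of a hyperbolic knot in $S^3$ obey bounds which do not depend on the knot. In the orientable case, Tsutsumi \cite{Ts} showed that at most seven Seifert tori can be mutually disjoint and nonparallel. Valdez-S\'anchez lowered this to the optimal value five \cite{V19}, and went on to describe the whole Kakimizu complex \cite{V25}. A bound of the same kind for nested twice-punctured tori is proved in \cite{ARR}.

The nonorientable case is that of a \emph{Seifert Klein bottle}, a once-punctured Klein bottle properly embedded in the knot exterior $X_K$ with integral boundary slope. When $K$ is hyperbolic such a surface is geometrically incompressible and boundary incompressible \cite[Lemma 2.4]{V}. At most two slopes occur \cite{IOT}. By \cite{RV}, the only hyperbolic knots for which two do occur are, up to mirror image, the figure-eight knot (slopes $\pm4$) and the $(-2,3,7)$ pretzel knot (slopes $16$ and $20$).

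Our terminology is that of \cite{V}. We write $\sk(K,r)$ for the set of isotopy classes in $X_K$ of Seifert Klein bottles of slope $r$, and $\sk(K)$ for the union of these sets. A circle in a Seifert Klein bottle is a \emph{meridian} if it is two-sided and nonseparating, and a \emph{center} if it is one-sided. A family $\sk(K,r)$ with at least two elements is \emph{meridional} if its elements can be made to meet pairwise in a single meridian, and \emph{central} if they can be made to meet pairwise in a fixed pair of disjoint centers.

The main theorem of \cite{V} says that, for $K$ hyperbolic, every such family is central or meridional, with at most three elements in the first case and at most six in the second. The largest families exhibited there have two elements, and the sharpness of the two bounds is left open. We know of no later improvement. Neither bound turns out to be sharp.

\begin{thm}\label{t1}
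If $K\subset S^3$ is a hyperbolic knot then $|\sk(K)|\in\{0,1,2,4\}$. More precisely:
\begin{enumerate}
\item[(a)] a central family $\sk(K,r)$ has exactly two elements;
\item[(b)] a meridional family $\sk(K,r)$ has two or four elements;
\item[(c)] if $\sk(K,r)$ is nonempty for two slopes $r$, then it has exactly one element for each of them.
\end{enumerate}
\end{thm}

The value $1$ is taken by the $(2,3,3)$ pretzel knot \cite[Theorem 1.3]{V}, and meridional families with two elements appear in \cite[Section 6.1]{V}. The other possibilities occur as well.

\begin{thm}\label{t2}
There are infinitely many hyperbolic knots $K$ with $|\sk(K)|=4$, and infinitely many for which $\sk(K)$ is a central family with two elements. In both cases the knots can be chosen so that no homeomorphism of $S^3$ carries one element of $\sk(K)$ to another.
\end{thm}

The bounds of Theorem~\ref{t1} are therefore optimal whether one counts up to isotopy or up to homeomorphism. Theorem~\ref{t3} shows that the construction behind these examples, in its general form, yields every hyperbolic knot with four Seifert Klein bottles.

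The proof starts from two ideas of \cite{V}: Seifert Klein bottles correspond to pairs of pants, and a genus two surface made from two such pants compresses in $S^3$. The bounds in \cite{V} allow for three disjoint nonparallel pants, and our main task is to exclude this. We show that each of the three regions between the pants would be the exterior of a rational tangle. Surgery on the meridian or the centers then turns $S^3$ into another 3-sphere, in which the dual link is a Montesinos link of length three. Known results on Dehn surgery rule out the reverse surgery.

Section~\ref{prelim} fixes notation and lists the results we quote. Section~\ref{blocks} studies the regions between pairs of pants. Theorem~\ref{t1} is proved in Section~\ref{hyp}, and Section~\ref{examples} contains the examples and the description of the extremal knots.

\section{Preliminaries}\label{prelim}

We work in the PL category. A 3-manifold is \emph{atoroidal} if every torus in it compresses. A compact submanifold of $S^3$ with connected boundary is irreducible, which we use without comment. For disjoint circles $\gamma\subset\partial Y$, the manifold $Y(\gamma)$ is obtained by adding 2-handles along $\gamma$, and a hat on a surface means that the corresponding boundary circles have been capped off. The result of $r$-surgery on $K$ is $K(r)$.

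An annulus properly embedded in $Y\subset S^3$ is a \emph{companion} of a circle $\gamma\subset\partial Y$ if it has the same boundary as an annular neighborhood of $\gamma$ and is not parallel into $\partial Y$.

Let $P$ be a Seifert Klein bottle for $K$, and let $N(P)$ be its $I$-bundle neighborhood in $X_K$. The exterior $H=H(P)$ is the closure of $X_K\setminus N(P)$. Its boundary is the union of a twice-punctured torus $T_P$, which double covers $P$, and an annulus in $\partial X_K$ whose core we call $K'$.

The meridian $m$ of $P$ is unique up to isotopy, and lifts to two circles $m_1,m_2\subset T_P$. Each center meets $m$ minimally in one point \cite[Lemma 3.1]{V}, and its preimage in $T_P$ is a single circle, its \emph{lift}. The centers are the images $c_j$, $j\in\Z$, of one of them under the powers of the Dehn twist along $m$. For $i\ne j$, the circles $c_i,c_j$ meet minimally in $|i-j|-1$ points. Their lifts $l_i,l_j$ meet minimally in twice as many, as one sees by using geodesics.

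A \emph{system} $\sigma\subset P$ is a meridian or a pair of disjoint centers. We let $\Gamma(\sigma)\subset\partial H$ consist of $K'$ and the two circles lying over $\sigma$, and we let $A(\sigma)\subset N(P)$ be the union of the $I$-fibers over $\sigma$. The three circles $\Gamma(\sigma)$ are nonseparating and cut $\partial H$ into two pairs of pants.

\begin{lem}[{\cite[Lemmas 2.3, 5.1 and 6.1--6.3]{V}}]\label{quote}
Let $K$ be hyperbolic and $P\in\sk(K,r)$.
\begin{enumerate}
\item[(a)] $H$ is atoroidal. For any system $\sigma$, the circles of $\Gamma(\sigma)$ are homotopically nontrivial in $H$, and no two cobound an annulus. The circle $K'$ and the lifts of centers are nonzero in $H_1(H;\Z_2)$.
\item[(b)] Neither $K'$ nor the lift of a center has a companion in $H$, and at most one of $m_1,m_2$ has one. Such a companion is unique up to isotopy and cuts off a solid torus from $H$.
\item[(c)] Every other element of $\sk(K,r)$ has the form $Q_0\cup A(\sigma)$, where $\sigma\subset P$ is a system and $Q_0\subset H$ is a pair of pants with boundary $\Gamma(\sigma)$. In any such expression $Q_0$ is not parallel into $\partial H$.
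\end{enumerate}
\end{lem}

We also need the following facts about Dehn surgery.

\begin{thm}\label{surgery}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{\cite{GL89}} No nontrivial surgery on a nontrivial knot in $S^3$ yields $S^3$.
\item[(b)] \textup{\cite{CGLS,Mo}} Suppose that $a/2$-surgery on a nontrivial knot in $S^3$ has cyclic fundamental group, where $a$ is odd. Then, up to mirror image, the knot is a $(u,v)$ torus knot with $u,v\ge2$, we have $|a|=2uv\pm1$, and the manifold is the lens space $L(|a|,2v^2)$.
\item[(c)] \textup{\cite{Ga89}, \cite[Lemma 3.2]{Ga90}} If a nonintegral surgery on a knot in a solid torus yields a solid torus, then the knot lies in a ball or is isotopic into the boundary.
\item[(d)] \textup{\cite{Ga87,KMOS}} If $r\in\Z$ and $K(r)$ is homeomorphic, preserving orientation, to $r$-surgery on the trivial knot, then $K$ is trivial.
\item[(e)] \textup{\cite{GL87}} An incompressible planar surface with more than two boundary circles in the exterior of a knot in $S^3$ has integral or meridional boundary slope.
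\end{enumerate}
\end{thm}

\section{Blocks, spanning pants, and rational tangles}\label{blocks}

Let $Y\subset S^3$ be a compact atoroidal 3-manifold whose boundary is a connected surface of genus two. Let $\Gamma=\gamma_0\cup\gamma_1\cup\gamma_2$ be disjoint nonseparating circles, the \emph{sutures}, which cut $\partial Y$ into two pairs of pants. We call $Y$ a \emph{block} if the sutures are homotopically nontrivial in $Y$, no two cobound an annulus, and none has a companion. In a block, an annulus whose boundary circles are essential in $\partial Y$ and miss $\Gamma$ is parallel into $\partial Y$.

A block is \emph{trivial} if it is a product $F\times I$, with $F$ a pair of pants and $\Gamma=\partial F\times\{1/2\}$. A \emph{spanning pants} in a block is a properly embedded pair of pants with one boundary circle parallel to each suture. We keep these circles in annular neighborhoods of the sutures during isotopies. A spanning pants is incompressible, because the sutures are nontrivial, and it separates $Y$, because $Y\subset S^3$.

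\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] In a nontrivial block $Y$, every essential disk meets $\Gamma$ in at least four points, and neither pants in $\partial Y\setminus\Gamma$ carries $\pi_1(Y)$.
\item[(b)] A spanning pants cuts a block into two blocks. Any two spanning pants can be isotoped to be disjoint.
\item[(c)] The union of two nontrivial blocks along one of their boundary pants has incompressible boundary.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose an essential disk $D$ meets $\Gamma$ minimally in fewer than four points. The number of points is even. It is not zero, since an essential circle missing $\Gamma$ is parallel to a suture. So $\partial D$ consists of one essential arc in each pants. The union of $D$ with the sutures it meets has a regular neighborhood of the form $(\text{pants})\times I$. The frontier of this neighborhood consists of one or two annuli whose boundary circles are essential and miss $\Gamma$. These annuli are parallel into $\partial Y$, so $Y$ is trivial. The second assertion is \cite[Theorem 10.2]{He}.

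(b) Let $F$ be a spanning pants and $Y'$ one of its sides. As $F$ is incompressible, $Y'$ is atoroidal. An annulus in $Y'$ with boundary parallel to the sutures can be moved off $F$, and is then parallel into $\partial Y$. The region of parallelism misses $F$, so $Y'$ is a block.

Let $F'$ be a second spanning pants, with $\partial F'\cap\partial F=\emptyset$ and $|F\cap F'|$ minimal. Each circle of $F\cap F'$ is essential in both surfaces, hence boundary parallel in both. If there is such a circle, take an outermost annulus of $F'$ between one of them and $\partial F'$. It lies in one side of $F$ and is boundary parallel there. Pushing it across $F$ reduces $|F\cap F'|$, a contradiction.

(c) Let $F$ be the common pants, and choose an essential disk meeting $F$ minimally. The intersection consists of arcs which are essential in $F$. An outermost subdisk would be an essential disk in one of the blocks meeting the sutures twice, and if there are no arcs the disk itself misses the sutures. Both contradict (a).
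\end{proof}

A block $Y$ is \emph{rational} if a disk $D$ disjoint from $\gamma_1\cup\gamma_2$ cuts it into two solid tori having $\gamma_1$ and $\gamma_2$, respectively, as longitudes. In this case $Y(\gamma_1\cup\gamma_2)$ is a ball, and the cocores of the two 2-handles form a rational tangle whose strings are separated by $D$. The circle $\gamma_0$ separates the two ends of each string. It therefore meets $\partial D$ minimally in $2d$ points with $d$ odd. By Lemma~\ref{basic}(a),
\begin{equation}\label{den}
d\ge3\quad\text{if the rational block $Y$ is nontrivial.}
\end{equation}
The double cover of the ball branched along the tangle is a solid torus, around which each lift of $\gamma_0$ runs $d$ times.

The next lemma is a relative of \cite[Lemma 3.5]{V19}.

\begin{lem}\label{rational}
Let $Y$ be a block.
\begin{enumerate}
\item[(a)] If some essential disk meets $\gamma_1\cup\gamma_2$ in at most one point, then $Y$ is rational. If the disk misses $\gamma_1\cup\gamma_2$, it can be taken as the disk $D$ of the definition.
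\item[(b)] Attach $V$ to $Y$ along annular neighborhoods of $\gamma_1$ and $\gamma_2$. Here $V$ is either one solid torus in which both circles are homotopically nontrivial, or two solid tori with $\gamma_i$ running twice around the $i$th. If $Y\cup V$ has compressible boundary, then $Y$ is rational.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If the disk meets, say, $\gamma_1$ once, replace it by the frontier of a regular neighborhood of its union with $\gamma_1$. We thus have an essential disk $D$ missing $\gamma_1\cup\gamma_2$. As $Y\subset S^3$ is atoroidal, $D$ cuts it into one or two solid tori. If $\gamma_1$ and $\gamma_2$ were on the same solid torus, they would cobound an annulus. So there are two solid tori, with one circle on each. Each circle is nontrivial and has no companion, so it is a longitude.

(b) Choose an essential disk in $Y\cup V$ which meets the two incompressible attaching annuli minimally. If it misses them, it lies in $Y$, and (a) applies. Otherwise it meets them in spanning arcs, and an outermost subdisk meets $\gamma_1\cup\gamma_2$ exactly once. The boundary of any disk in $V$ meets $\gamma_1\cup\gamma_2$ an even number of times. So the subdisk lies in $Y$, and (a) applies again.
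\end{proof}

\section{Hyperbolic knots}\label{hyp}

Throughout this section $K$ is hyperbolic. We first need to know that the system $\sigma$ in Lemma~\ref{quote}(c) is the same for all elements of $\sk(K,r)$. This is \cite[Lemma 6.4]{V}, and Case 1 and the subcase $k\ge3$ below follow that paper. For $k=1,2$ we could not confirm the printed argument, so we give a different one.

\begin{lem}\label{unique}
Let $\sigma,\sigma'\subset P$ be systems. If $\Gamma(\sigma)$ and $\Gamma(\sigma')$ bound pairs of pants $Q_0,R_0\subset H$, neither parallel into $\partial H$, then $\sigma$ and $\sigma'$ are isotopic in $P$.
\end{lem}

\begin{proof}
Suppose not. As the meridian is unique, we may assume that $\sigma'$ is a pair of centers. By Lemma~\ref{quote}, $H$ is a block with sutures $\Gamma(\sigma')$, and $R_0$ cuts it into nontrivial blocks $Z_1,Z_2$ with sutures $\partial R_0$. We will use the following remark.

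\begin{itemize}
\item[$(*)$] If a surface $S$ is properly embedded in $Z_i$ and $\partial S$ meets each suture an even number of times, then $[\partial S]=0$ in $H_1(\partial Z_i;\Z_2)$.
\end{itemize}
Indeed, the sutures represent the three nonzero elements of a Lagrangian subspace, and $[\partial S]$ is orthogonal to this subspace, so lies in it. By Lemma~\ref{quote}(a), no suture is null-homologous mod 2 in $H$.

Arrange that $\partial Q_0$ and $\partial R_0$ meet minimally, and then that $Q_0$ and $R_0$ do. No circle of intersection is trivial. No arc is inessential in $Q_0$, since an outermost one would contradict Lemma~\ref{basic}(a). An essential circle would be parallel in $Q_0$ to a boundary circle disjoint from $R_0$, and could be removed as in Lemma~\ref{basic}(b). So $Q_0\cap R_0$ consists of arcs essential in $Q_0$. These cut $Q_0$ into \emph{faces}, each lying in $Z_1$ or $Z_2$.

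\case{1}{$\sigma$ is the meridian.}

Let $l,l'$ be the lifts of the centers in $\sigma'$. Each of $m_1,m_2$ meets each of $l,l'$ once, so there are two arcs. Essential loops based at different boundary circles of a pair of pants must intersect. Hence both arcs join $m_1$ to $m_2$, and they cut off a disk face $D$.

If an arc were inessential in $R_0$, then $Q_0$ would boundary compress to an annulus with both boundary circles parallel to $K'$. As $K'$ has no companion, $Q_0$ would be parallel into $\partial H$. So both arcs are essential in $R_0$, and they join $l$ to $l'$. Then $\partial D$ crosses $l,l',l,l'$ in this order, and both crossings of $l$ have the same sign. Thus $\partial D$ is nonseparating in the boundary of its block, contrary to $(*)$.

\case{2}{$\sigma=c_0\cup c_1$ and $\sigma'=c_k\cup c_{k+1}$, with $k\ge1$.}

After reindexing the centers, this is the only case left. By symmetry the arcs are now essential in $R_0$ too, so the boundary of each face meets the sutures minimally. There are $4k-2$ endpoints on $l_0$ and $\max\{4k-6,0\}$ on $l_1$. If $k=1$, there is a single arc, a loop at $l_0$. If $k\ge2$, there are two parallel loops at $l_0$ and $4k-6$ parallel arcs from $l_0$ to $l_1$.

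The face $A$ containing the copy of $K'$ is an annulus, and we call the loop adjacent to it the \emph{outer} loop. The second boundary circle $\delta$ of $A$ meets the sutures in the two ends of the outer loop. If these were on the same suture, then by $(*)$ the disjoint circles $\delta$ and $K'$ would be homologous mod 2 in a genus two surface, and hence parallel. This is impossible, since $\delta$ meets the sutures minimally. So the outer loop has one end on $l_k$ and one on $l_{k+1}$. This excludes $k=1$, as $l_0$ misses $l_1$.

Let $k\ge2$. Besides $A$, the faces are a disk $D'$ between the two loops, a disk $D$ on the other side of the inner loop, and $4k-7$ disks between consecutive arcs from $l_0$ to $l_1$. Adjacent faces lie in different blocks, so we may assume that $A,D\subset Z_1$ and $D'\subset Z_2$.

If $k\ge3$, one of the $4k-7$ disks also lies in $Z_1$. Then $\partial Z_1$ contains four disjoint essential circles which meet the sutures minimally in $0$, $2$, $4$ and $6$ points. No two of them are parallel, which cannot happen in genus two.

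Finally, let $k=2$. We take the $l_j$ to be the full preimages of the $c_j$. Number the endpoints on $l_0$ cyclically as $x_1,\dots,x_6$, so that the inner loop joins $x_3$ to $x_6$ and the outer loop joins $x_4$ to $x_5$. The covering involution of $T_P$ exchanges $x_i$ and $x_{i+3}$, and exactly one of $x_4,x_5$ lies on $l_2$. So $l_0\cap l_2$ is $\{x_1,x_4\}$ or $\{x_2,x_5\}$, while $x_3,x_6\in l_3$. Also $l_1$ misses $l_2$.

It follows that each of $D,D'$ misses $K'$ and meets $l_2$ once. Apply Lemma~\ref{rational}(a) with $K',l_2$ in the roles of $\gamma_1,\gamma_2$. Each $Z_i(K')$ is then a solid torus with longitude $l_2$, and hence so is
\[
H(K')=Z_1(K')\cup_{\wh R_0}Z_2(K').
\]
The meridian of this solid torus is $m_1-a\,l_2$ for some $a\in\Z$. Now $K(r)=N(\wh P)\cup H(K')$, and $N(\wh P)$ is Seifert fibered over the disk with two singular fibers and regular fiber $l_2$. So $K(r)$ is a lens space or $S^1\times S^2$. Put $c=[c_2]$. Since $H_1(\wh P)=\langle c,m\mid 2m=0\rangle$, the group $H_1(K(r))$ is generated by $c$, with $m=2ac$, and is isomorphic to $\Z/4a$.

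The inner loop is parallel in the annulus $\wh Q_0$ to an arc of $l_0$ from $x_3$ to $x_6$. It is also parallel in $\wh R_0$ to an arc of $l_3$ with the same ends. These two arcs project onto $c_0$ and $c_3$, so $[c_0]=\pm[c_3]$ in $H_1(K(r))$. With suitable orientations $[c_0]=c$ and $[c_3]=c+m$, so $m=0$ or $m=2c$. Thus $2a\equiv0$ or $2\pmod{4a}$, which forces $|a|\le1$.

So either $r=0$ and $K(r)=S^1\times S^2$, or $r=\pm4$ and $K(r)$ is one of $L(4,1),L(4,3)$. These two oriented lens spaces have different linking forms. In every case, then, $K(r)$ agrees as an oriented manifold with $r$-surgery on the trivial knot. This contradicts Theorem~\ref{surgery}(d).
\end{proof}

We now describe the structure which will account for all Seifert Klein bottles. Let $J\subset\intr X_K$ be a knot or a two-component link, let $V=N(J)$, and put $X=X_K\setminus\intr V$. Consider pairs of pants $F\subset X$ having one boundary circle of slope $r$ on $\partial X_K$, and of one of the following types:
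\begin{itemize}
\item[(M)] $J$ is a knot, and $F$ meets $\partial V$ in two coherently oriented circles of slope $q/p$, with $p\ge1$;
\item[(C)] $J=J_1\cup J_2$, and $F$ meets each $\partial N(J_i)$ in one circle of slope $a_i/2$, with $a_i$ odd.
\end{itemize}
A \emph{cycle of length $n$} consists of $V$ and $n$ disjoint such pants $F_1,\dots,F_n$ which cut $X$ into $n$ nontrivial blocks $Y_1,\dots,Y_n$. Here $Y_i$ lies between $F_i$ and $F_{i+1}$, with indices mod $n$. Its sutures are the cores of the three annuli it inherits from $\partial X$, with $\gamma_0$ on $\partial X_K$.

A \emph{cap} for $F_i$ is a surface properly embedded in $V$ with boundary $F_i\cap\partial V$, which is an annulus in type (M) and a pair of M\"obius bands in type (C). Up to isotopy fixing the boundary there is only one cap, except in type (M) with $p\ge2$. In that case there are two, parallel to the two annuli into which $F_i$ cuts $\partial V$. The union of $F_i$ and a cap is a Seifert Klein bottle, which we say is \emph{carried} by the cycle. So a cycle carries $2n$ surfaces in type (M) with $p\ge2$, and $n$ surfaces otherwise.

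The next lemma is the main step.

\begin{lem}\label{three}
There is no cycle of length three.
\end{lem}

\begin{proof}
Suppose there is one, and let $\{i,j,k\}=\{1,2,3\}$. By Lemma~\ref{basic}(c), the boundary of $Y_j\cup Y_k$ is incompressible in $Y_j\cup Y_k$. It must therefore compress in the closure of the complement, which is $Y_i\cup V\cup N(K)$. As $r$ is integral, this manifold is homeomorphic to $Y_i\cup V$. By Lemma~\ref{rational}(b), all three blocks are rational. Let $d_1,d_2,d_3\ge3$ be the integers given by \eqref{den}.

Perform surgery on $J$ along the slopes of $F_1\cap\partial V$. Call the resulting manifold $M$, the new solid tori $V'$, and their cores $L$. Each $F_i$ caps off in $V'$ to a disk $\wh F_i$. These disks cut $X\cup V'$ into the three balls $B_i=Y_i(\gamma_1\cup\gamma_2)$, and $L$ meets each ball in its rational tangle. Hence $X\cup V'$ is a solid torus with meridian disks $\wh F_i$. As $r$ is integral,
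\[
M=(X\cup V')\cup N(K)\cong S^3,
\]
and $L$ is a Montesinos knot or link in $M$.

Consider the double cover of $M$ branched along $L$. The preimage of $B_i$ is a solid torus, and the preimages of $\wh F_i$ and $\wh F_{i+1}$ are annuli which run $d_i$ times around it. The preimage of $N(K)$ consists of two solid tori, for which the lifts of the circles $\partial\wh F_i$ are longitudes. So the cover is Seifert fibered over $S^2$ with three singular fibers of indices $d_1,d_2,d_3$. Its fundamental group maps onto the $(d_1,d_2,d_3)$ triangle group, and is not cyclic. Consequently
\begin{equation}\label{notbridge}
\text{$L$ is not the trivial knot, a trivial link, or a $(2,2w)$ torus link.}
\end{equation}

\case{1}{The cycle has type \textup{(M)}.}

Here $L$ is a knot. Restoring $V$ is a surgery on $L$ which yields $S^3$, and it is a nontrivial surgery because $p\ge1$. This contradicts \eqref{notbridge} and Theorem~\ref{surgery}(a).

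\case{2}{The cycle has type \textup{(C)}.}

Write $L=L_1\cup L_2$, with $L_i$ dual to $J_i$. Each $L_i$ meets each ball $B_j$ in one string of a rational tangle, which is an unknotted arc. So $L_i$ is a core of $X\cup V'$, and is a trivial knot in $M$.

The result of $a_1/2$-surgery on $J_1\subset S^3$ is also the result of a half-integral surgery on $L_2\subset M$. Up to orientation it is thus $L(a,2)$, where $a=|a_1|$. We claim that $J_1$ is trivial. If not, Theorem~\ref{surgery}(b) gives coprime integers $u,v\ge2$ with $a=2uv\pm1$ and $L(a,2v^2)\cong L(a,2)$. By the classification of lens spaces, $v^2\equiv\pm1$ or $4v^2\equiv\pm1\pmod a$. Since $4u^2v^2\equiv1$, the second congruence gives $u^2\equiv\pm1$. Exchanging $u$ and $v$ if necessary, we have $v^2\equiv\pm1$. Multiplying $2uv\equiv\pm1$ by $v$, we get $v\equiv\pm2u\pmod a$. But $v\ne2u$, and $v+2u<2uv-1\le a$ because $(2u-1)(v-1)\ge3$. This contradiction proves the claim.

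The exterior of $J_1$ in $S^3$ is therefore a solid torus. It is obtained from the solid torus $M\setminus\intr N(L_1)$ by a half-integral surgery on $L_2$. By Theorem~\ref{surgery}(c), either $L$ is split or $L_2$ is isotopic in this solid torus into $\partial N(L_1)$. Both components are unknotted, so $L$ is a trivial link or a $(2,2w)$ torus link. This contradicts \eqref{notbridge}.
\end{proof}

\begin{lem}\label{carry}
If $|\sk(K,r)|\ge2$, then some cycle of length one or two carries every element of $\sk(K,r)$.
\end{lem}

\begin{proof}
Fix $P\in\sk(K,r)$. By Lemmas~\ref{quote}(c) and~\ref{unique}, there is a single system $\sigma\subset P$ such that every other element has the form $Q=Q_0\cup A(\sigma)$. Let $V_0$ be the part of $N(P)$ lying over a regular neighborhood of $\sigma$, and put $F=P\setminus\intr V_0$. Cutting $X_K\setminus\intr V_0$ along $F$ gives $H$, with sutures $\Gamma(\sigma)$.

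If no circle of $\Gamma(\sigma)$ has a companion, set $V=V_0$ and $Y=H$. Then $Y$ is a block, and each $Q$ is the union of a spanning pants of $Y$ and a cap.

Otherwise, by Lemma~\ref{quote}(b), $\sigma$ is the meridian and exactly one of its lifts, say $m_1$, has a companion $A$. This annulus cuts off a solid torus $V_1\subset H$ around which $m_1$ runs $p\ge2$ times. Set $V=V_0\cup V_1$, a solid torus. Let $Y$ be the closure of $H\setminus V_1$, with sutures $K'$, $m_2$ and the core of $A$.

Again $Y$ is a block. It is atoroidal because $A$ is incompressible. An annulus in $Y$ between different sutures, or a companion of $K'$ or $m_2$, would give one in $H$. A companion of the core of $A$ would give a companion of $m_1$ not isotopic to $A$. All of these are excluded by Lemma~\ref{quote}.

Make $Q_0$ meet $A$ minimally. The intersection consists of cores of $A$. Each is parallel in $Q_0$ to $m_1$, since no annulus in $Y$ joins different sutures. An annulus of $Q_0\cap Y$ would be parallel into $A$, contrary to minimality. So there is exactly one circle, and once more $Q$ is the union of a spanning pants of $Y$ and a cap.

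In both cases $F$ has type (M) or (C) in $X=X_K\setminus\intr V$, and $X$ cut along $F$ is the block $Y$. This block is nontrivial. Otherwise $X$ would be a pants bundle, hence Seifert fibered, and its filling $X_K$ would not be hyperbolic.

A spanning pants parallel into $\partial Y$ is isotopic in $X$ to $F$. Up to isotopy there is at most one other spanning pants $F'$. Indeed, two of them could be made disjoint by Lemma~\ref{basic}(b), and together with $F$ they would form a cycle of length three. An isotopy of a pair of pants in $X$ extends to an isotopy of $X_K$ preserving $V$, and takes caps to caps. So the cycle formed by $F$, and by $F'$ if it exists, carries every element of $\sk(K,r)$.
\end{proof}

\begin{lem}\label{distinct}
The two or four Seifert Klein bottles carried by a cycle of length two are pairwise nonisotopic, and their exteriors have incompressible boundary.
\end{lem}

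\begin{proof}
Let $P$ be one of these surfaces. Then $H(P)$ is obtained from the union of $Y_1$ and $Y_2$ along one pair of pants by attaching the pieces of $V$ cut along the cap. Each piece is a solid torus attached along one annulus. All these annuli are longitudinal, except for one which runs $p$ times around its solid torus when $p\ge2$. By Lemma~\ref{basic}(c) and an outermost disk argument, $\partial H(P)$ is incompressible in $H(P)$.

Let $Q$ be another of the surfaces. We claim that $P$ and $Q$ can be positioned to meet transversely in a system of each, cutting $X_K$ into two regions $Z_1,Z_2$, so that the pair of pants $P\cap Z_i$ does not carry $\pi_1(Z_i)$ for $i=1,2$.

Give $V$ the Seifert fibration in which the circles $F_i\cap\partial V$ are fibers, and take the caps to be vertical. In type (C) they lie over arcs ending at the cone points, and meet only in the singular fibers. In type (M) they lie over arcs in a disk with one cone point of order $p$. The boundary circles of two disjoint pants alternate around $\partial V$, so the arcs can be chosen to cross exactly once.

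If $P$ and $Q$ contain different $F_i$, then $Z_i$ is $Y_i$ with solid tori attached along two sutures. The claim follows from Lemma~\ref{basic}(a), since $\pi_1(Y_i)$ injects into $\pi_1(Z_i)$.

If they contain the same $F_i$, use a parallel copy of $F_i$ for $Q$. As the caps differ, the cone point lies in a sector adjacent to the product region between the two copies. So one region is a trivial block with a solid torus attached, around which a suture runs $p\ge2$ times. Killing the group of the pants leaves $\Z/p$. The other region is a union of $Y_1$ and $Y_2$ along a pair of pants. It has incompressible boundary, so its group is not carried by a boundary pants \cite[Theorem 10.2]{He}. This proves the claim.

Let $\wt X$ be the 2-fold cyclic cover of $X_K$, which consists of two copies of $X_K$ cut along $P$. Let $W$ be the double of $\wt X$ along its boundary; it is irreducible. The preimages of $P$ and $Q$ double to closed two-sided separating surfaces $\Sigma_P,\Sigma_Q\subset W$. These are incompressible, because $H(P)$ and $H(Q)$ have incompressible boundary. They meet in four circles, which cut each of them into two 4-punctured spheres. They divide $W$ into four regions, each the double of some $Z_i$ along the annulus $Z_i\cap\partial X_K$.

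Suppose $P$ and $Q$ are isotopic. Then so are $\Sigma_P$ and $\Sigma_Q$. By Waldhausen \cite[Proposition 5.4]{Wa}, if two isotopic closed incompressible surfaces in an irreducible 3-manifold meet transversely in essential circles, then a component of each, cut along these circles, together bound a product region. This product is a handlebody, so it does not contain $\Sigma_P$, and hence it is one of the four regions. Its group is carried by the double of $P\cap Z_i$. Folding the double onto $Z_i$, we find that $P\cap Z_i$ carries $\pi_1(Z_i)$, contrary to the claim.
\end{proof}

\begin{lem}\label{twoslopes}
If $P,P'$ are Seifert Klein bottles for $K$ with slopes $r\ne r'$, then $|\sk(K,r)|=1$.
\end{lem}

\begin{proof}
By the classification \cite{RV} recalled in the introduction, $|r|\in\{4,16,20\}$ and $\Delta=|r-r'|\ge4$. Suppose that $|\sk(K,r)|\ge2$, and take the cycle given by Lemma~\ref{carry}.

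When $P$ and $P'$ meet minimally, there are $\Delta/2\ge2$ arcs of intersection, all essential in both surfaces. As $\chi(P')=-1$, some component of $P'\cap H(P)$ is a disk. Its boundary meets $K'$ minimally and nontrivially, so it is an essential disk in $H(P)$. By Lemma~\ref{distinct} the cycle has length one. As it carries two surfaces, it has type (M) with $p\ge2$. Call its pants $F$ and its block $Y$.

The surface $F$ shows that $\lk(K,J)=\pm2q$. By \cite[Lemma 2.1]{V}, $|r|=2|\lk(K,m)|=4p|q|$. As $p,q$ are coprime and $p\ge2$, it follows that $p\ge4$.

Isotope $P'$ to meet $V$ in the least possible number $s$ of meridian disks. This number is even, since $\lk(K,J)$ is. Then make $P'_0=P'\cap X$ meet $F$ minimally. By the minimality of $s$, the surface $P'_0$ is incompressible. No arc of intersection is inessential in $F$: an outermost one would either boundary compress $P'$, or give an isotopy removing two of the meridian disks. So every disk component of $P'_0$ cut along $F$ is an essential disk in $Y$.

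There are $\Delta/2+ps$ arcs, and $\chi(P'_0)=-1-s$. Hence there are at least $\Delta/2-1+(p-1)s$ such disks. Together they meet the sutures in at most $\Delta+2ps$ points. Lemma~\ref{basic}(a) gives
\[
4\bigl(\Delta/2-1+(p-1)s\bigr)\le\Delta+2ps,
\qquad\text{that is,}\qquad
(\Delta-4)+(2p-4)s\le0 .
\]
So $\Delta=4$ and $s=0$. Then $Y$ contains an essential disk which misses $\gamma_1\cup\gamma_2$ and meets $\gamma_0$ in at most four points. This contradicts Lemma~\ref{rational}(a) and \eqref{den}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Suppose $|\sk(K,r)|\ge2$, and take the cycle given by Lemma~\ref{carry}. If it has length one, it carries at most two surfaces. If it has length two, then $|\sk(K,r)|$ is $2$ or $4$ by Lemma~\ref{distinct}, and it is $4$ only in type (M) with $p\ge2$. This proves (b). For a central family, the system $\sigma$ in the proof of Lemma~\ref{carry} is a pair of centers. The cycle then has type (C), and (a) follows.

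Part (c) is Lemma~\ref{twoslopes}. Since at most two slopes occur, $|\sk(K)|\in\{0,1,2,4\}$.
\end{proof}

\section{Knots with several Seifert Klein bottles}\label{examples}

The construction below is related to the modified Lyon knots of \cite[Section 6.1]{V} (see \cite{Ly}). The idea of using Myers' theorem \cite{My} to look for four Seifert Klein bottles is due to Valdez-S\'anchez \cite[remark after Lemma 6.8]{V}.

Let $J\subset S^3$ be a knot or a two-component link, with neighborhood $V$ and exterior $X_J$. If $J$ is a knot, choose disjoint annuli $A_1,A_2\subset\partial V$ of slope $q/p$, with $p\ge2$. If $J=J_1\cup J_2$, choose an annulus $A_i\subset\partial N(J_i)$ of half-integral slope for $i=1,2$. Let $\tau\subset X_J$ be a properly embedded arc from $A_1$ to $A_2$.

Let $R$ be a regular neighborhood of $A_1\cup\tau\cup A_2$ in $X_J$, let $D\subset R$ be the disk dual to $\tau$, and let $E$ be the closure of $X_J\setminus R$. The frontier $S=R\cap E$ is a 4-punctured sphere. Choose a circle $K\subset S$ such that:
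\begin{enumerate}
\item[(K1)] $K$ cuts $S$ into pairs of pants $F_1,F_2$, each with one boundary circle next to $A_1$ and one next to $A_2$; if $J$ is a knot, the boundary circles of $F_1$ and $F_2$ alternate around $\partial V$;
\item[(K2)] $K$ meets $\partial D$ minimally in $2d$ points, with $d\ge3$.
\end{enumerate}
Such circles exist for every odd $d\ge3$. The pants $F_1,F_2$ have integral slope on $K$, and they have type (M) or (C). In type (M), the orientations are coherent because of the alternation.

Give $R$ and $E$ the sutures formed by $K$ and the cores of their annuli in $\partial V$. In $H_1(R)\cong\Z^2$, the sutures of $R$ represent a basis $x,y$ and a class $\pm x\pm y$. So no two cobound an annulus. None is a proper power, so none has a companion \cite[Lemma 5.2]{V}. Thus $R$ is a rational block. The manifold $R(K)$ is the exterior of a 2-bridge knot of determinant $d$, in which the cores of $A_1,A_2$ are meridians. In particular $R$ is nontrivial.

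\begin{thm}\label{t3}
A hyperbolic knot $K$ has $|\sk(K)|=4$ if and only if it is obtained by this construction from a knot $J$ in such a way that $E$ is a nontrivial block.
\end{thm}

\begin{proof}
If $K$ is so obtained, then $F_1,F_2$ form a cycle of length two and type (M), with $p\ge2$. Hence $|\sk(K)|=4$ by Lemma~\ref{distinct} and Theorem~\ref{t1}.

Conversely, suppose $|\sk(K)|=4$. By the proof of Theorem~\ref{t1}, there is a cycle of length two and type (M), with $p\ge2$. Join $F_1$ to $F_2$ by an annulus in $N(K)$ with core $K$. This gives a 4-punctured sphere $S\subset X_J$ of slope $q/p$, which cuts $X_J$ into copies of $Y_1$ and $Y_2$. By Theorem~\ref{surgery}(e), $S$ compresses, say into $Y_1$. Then $Y_1$ is rational by Lemma~\ref{rational}(a), so it is a regular neighborhood in $X_J$ of two annuli and an arc. Take $R=Y_1$ and $E=Y_2$. Condition (K1) is clear, and (K2) is \eqref{den}.
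\end{proof}

A 3-manifold is \emph{simple} if it is irreducible and atoroidal, has incompressible boundary, and every incompressible annulus in it is boundary parallel. By Myers \cite[Theorem 1.1]{My}, every properly embedded arc in $X_J$ is homotopic, fixing its ends, to one with simple exterior. This exterior is homeomorphic to $E$. So for any $J$ we can choose $\tau$ to make $E$ simple, and then $E$ is a nontrivial block.

\begin{lem}\label{hyperbolic}
If $E$ is simple then $K$ is hyperbolic.
\end{lem}

\begin{proof}
The knot $K$ lies on the boundary of the genus two handlebody $U=V\cup R$, whose exterior is $E$. We have $U(K)=R(K)\cup V$, glued along incompressible annuli. So $\pi_1(U(K))$ contains the group of a nontrivial knot, and hence contains $\Z^2$. If $\partial U\setminus K$ compressed in $U$, this group would be a free product of cyclic groups, which contains no $\Z^2$. So $\partial U\setminus K$ is incompressible in $U$, and $K$ has no companion in $U$ \cite[Lemma 5.2]{V}.

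It follows that $\partial U\cap X_K$ is incompressible in $X_K$. Thus $\pi_1(X_K)$ contains $\pi_1(E)$, and with it a closed surface group of genus two. So $K$ is neither trivial nor a torus knot.

Let $T\subset X_K$ be an incompressible torus meeting $\partial U$ minimally. As $U$ and $E$ are atoroidal, $T$ is cut into incompressible annuli. Each annulus in $E$ is parallel to an annulus in $\partial E$, which by minimality contains $K$ as a core. So all circles of $T\cap\partial U$ are parallel to $K$. The annuli in $U$ are then boundary parallel too, and by minimality they also run across $K$.

The two circles nearest to $K$, one on each side, therefore cobound an annulus of $T$ in $E$ and another in $U$. These two annuli make up $T$, which thus bounds a regular neighborhood of $K$. By Thurston's theorem \cite{Th}, $K$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
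Let $J_1$ be a noninvertible knot; there are infinitely many \cite{Tr}. For the first family, take $J=J_1$ with the slope $2/3$. For the second, take $J=J_1\cup J_2$ with $J_2$ a trivial knot and both slopes $1/2$. Choose $\tau$ so that $E$ is simple.

By Lemma~\ref{hyperbolic}, $K$ is hyperbolic, and $F_1,F_2$ form a cycle of length two. In the first family $|\sk(K)|=4$ by Theorem~\ref{t3}. In the second, the two carried surfaces are distinct by Lemma~\ref{distinct}, and they meet in two centers. By Lemma~\ref{unique} and the proof of Lemma~\ref{carry}, all of $\sk(K,r)$ is carried by a cycle of type (C). So $\sk(K,r)$ is a central family with two elements, and it equals $\sk(K)$ by Theorem~\ref{t1}(c).

Each carried surface $P$ determines the cycle, up to isotopy of $X_K$ preserving $P$. Indeed, in type (M), $V$ is a neighborhood of the meridian together with the solid torus cut off by the companion annulus, which is unique by Lemma~\ref{quote}(b). In type (C), $V$ is a neighborhood of the pair of centers singled out by Lemma~\ref{unique}. The remaining pants is the unique surface $F'$ in the proof of Lemma~\ref{carry}. In particular $K$ determines $J$, so we obtain infinitely many knots in each family.

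Now let $h$ be a homeomorphism of $S^3$ taking one carried surface $P$ to another, $Q$. By the previous paragraph, we may assume that $h$ preserves $V$ and $F_1\cup F_2$, and takes the cap of $P$ to that of $Q$. It preserves $R$ and $E$, since only $R$ is a handlebody. It preserves $N(J_1)$, since $J_1$ is knotted and $J_2$, if present, is not.

On $\partial N(J_1)$, the map $h$ preserves the meridian, the longitude and a third slope. So it acts on $H_1(\partial N(J_1))$ as $\pm1$, and it preserves the orientation of $S^3$. As $J_1$ is noninvertible, the sign is $+1$. Hence $h$ preserves the direction in $\partial N(J_1)$ transverse to the circles of $F_1\cup F_2$. Moving in this direction, one enters $R$ at the circles of one of these pants and leaves it at those of the other. Therefore $h(F_i)=F_i$ for $i=1,2$. In the second family this gives $P=Q$.

In the first family, it remains to see that $h$ cannot exchange the two caps of $F_i$. Push each cap onto the annulus of $\partial V$ to which it is parallel. The meridian then has linking number $\pm2$ with $J$. So all centers of the resulting surface have the same linking number with $J$ mod 2, and $h$ preserves this parity.

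Fix an arc in $F_i$ joining its two boundary circles in $\partial V$. Closing it up across either annulus gives a center of the corresponding surface. The two centers differ by a circle in $\partial V$ which meets the slope $2/3$ once, and such a circle has odd linking number with $J$. So the two caps give different parities, and again $P=Q$.
\end{proof}

\end{document}
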